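\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round,comma]{natbib}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Dc}{\mathcal{D}}
\DeclareMathOperator{\Seq}{Seq}

\title{From generating functions to recursive bijections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Families of lattice paths, trees and permutations are often found to share an
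algebraic generating function, and a bijection is then sought case by case.
We show that a recursive bijection always exists in two standard schemes of
analytic combinatorics: irreducible nonlinear context-free specifications, and
supercritical sequences of context-free classes.
If two such classes are equinumerous, this can be derived in finitely many steps
from the semiring laws, the defining equations, and the uniqueness of solutions of
recursive decompositions. The derivation uses no subtraction, and it describes a
size-preserving bijection which needs neither ranking nor the involution principle.
This extends to algebraic series a completeness phenomenon known for rational series.
It applies to lattice paths with catastrophes in their polar regime, for any finite
set of jumps. For arbitrary equinumerous context-free classes, we obtain a recursive
bijection after adding the words over a fixed alphabet to both sides.
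\end{abstract}

\section{Introduction}
\label{sec:intro}

In their study of lattice paths with catastrophes, \citet{BW17} met three
coincidences. Dyck paths with catastrophes are counted by the same series as
$1$-horizontal Dyck paths. Those of even length are as numerous as certain Dumont
permutations. The corresponding meanders are as numerous as certain equivalence
classes of Dyck paths. They explained the first coincidence by a bijection, and
obtained the other two by comparing closed forms. Further bijections for paths with
catastrophes were built by \citet{BK21} and \citet{SW24}.

Behind these examples lies a basic question about the symbolic method. This method
turns decompositions into equations. \emph{If two decompositions lead to the same
series, can this always be explained by decompositions alone?}
We first make the question precise.

A \emph{specification} is a finite system $Y_i=P_i(z,Y)$ with
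$P_i\in\N+z\N[z,Y]$. The unknowns $Y_i$ are the \emph{types}. The objects of a type
are its derivation trees, and the size of an object is its number of atoms $z$.
A \emph{context-free class} is a polynomial $p\in\N[z,Y]$, read as a disjoint union of
Cartesian products. Every unambiguous context-free language gives such a class,
through its Greibach normal form. A system of equations in unknowns
$x=(x_1,\dots,x_k)$ is \emph{guarded} if it has the form $x_i=a_i+z\Psi_i(x)$, where
the $a_i$ and the coefficients of the polynomials $\Psi_i$ are classes.

\begin{definition}
\label{def:iso}
Two classes are \emph{recursively isomorphic}, written $A\cong B$, if this can be
derived in finitely many steps from the laws of commutative semirings, substitution
of equals for equals, and the following two rules.
\begin{itemize}
\item \emph{Unfolding:} $Y_i\cong P_i(z,Y)$. Auxiliary types may be added to the
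specification.
\item \emph{Uniqueness:} if $x=\Phi(x)$ is a guarded system, and two tuples of classes
satisfy $p\cong\Phi(p)$ and $q\cong\Phi(q)$, then $p\cong q$.
\end{itemize}
\end{definition}

The second rule is the usual argument that two families with the same recursive
decomposition are in bijection. There is no rule for passing from $A+G\cong B+G$ to
$A\cong B$. That step would be the involution principle of \citet{GM81}.

Our classes will belong to two schemes from \citet[Chapters V and VII]{FS09}.
The \emph{dependency graph} has an edge $Y_i\to Y_j$ when $Y_j$ occurs in $P_i$.
A \emph{context} from $Y_i$ to $Y_j$ is an object of type $Y_i$ in which one subtree
of type $Y_j$ is replaced by a hole. The \emph{radius} of a class is the radius of
convergence of its series.

\begin{definition}
\label{def:schemes}
A specification with non-empty types is \emph{tree-like} if its dependency graph has a
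strongly connected component, the \emph{core}, with the following properties.
Every type can be reached from the core. Some core equation is nonlinear in the core
types. Every type outside the core has a larger radius than the core types.
The \emph{period} $d$ is the gcd of the sizes of the contexts from a core type to
itself. A \emph{tree-like class} is a polynomial in the types which involves a core
type, and whose sizes are all congruent modulo $d$.

A \emph{supercritical sequence} is a class $C\cdot\Seq(W)$, where $C$ and $W$ are
non-empty context-free classes, $W(0)=0$, the sizes in $W$ have gcd~$1$, and
$W(\rho)=1$ for some $\rho<1$ smaller than the radii of $C$ and $W$.
\end{definition}

The congruence condition is automatic for a single type. Thus every type of an
irreducible nonlinear specification is a tree-like class. No condition is placed on
the dependency graphs of $C$ and $W$.

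\begin{theorem}[Equal series give recursive bijections]
\label{theo:main}
Let $A$ and $B$ be context-free classes with the same generating function.
\begin{enumerate}
\item If both are tree-like, or both are supercritical sequences, then $A\cong B$.
\item In all cases, for every integer $q\ge2$ larger than their exponential growth rate,
\[
A+\Seq(qz)\cong B+\Seq(qz)\qquad\text{and}\qquad A\cdot\Seq(qz)\cong B\cdot\Seq(qz).
\]
\end{enumerate}
Each of these isomorphisms can be found by an algorithm, and gives a size-preserving
bijection computable in polynomial time in both directions.
\end{theorem}

\smallskip
\textbf{Link with automatic bijections.}
One can always send the $k$-th object of size $n$ in $A$ to the $k$-th object of size
$n$ in $B$. This proves nothing, as the map is known to be a bijection only because the
counts agree; see the discussion in \citet{Loehr26}. A derivation in the sense of
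Definition~\ref{def:iso} is itself a proof that the counts agree, and it can be checked
without computing any series. \citet{WZ09} gave a method for translating algebraic
proofs into bijections, and \citet{Eliasson22} searched by computer for matching
specifications of two classes. Theorem~\ref{theo:main} provides a finite set of rules
for which a search is guaranteed to succeed.

\smallskip
\textbf{Link with completeness theorems.}
The uniqueness rule goes back to the axioms of \citet{Salomaa66} for regular languages.
It is also complete for rational series over $\N$; see \citet[Theorem~7.1]{EK10}.
This rests on the conjugacy theorem of \citet{BLS06}, who deduced that equinumerous
regular languages are related by a finite-state bijection. These are the closest
precedents of our result. \citet{Esik11} treats nonlinear systems, but assumes that
two systems give the same weight to every individual tree. We assume only that they
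have the same number of trees of each size.

\smallskip
\textbf{Why clearing the minus signs is not enough.}
\citet{Blass95} and \citet{FL05} removed subtraction from calculations with a single
equation $T=P(T)$, in which sizes are ignored. We borrow their idea of hiding unwanted
terms inside a large class, but two new obstacles appear.
First, their classes contain any number of copies of themselves, which is impossible
when sizes are preserved. Second, a true identity need not follow from the defining
equations, even in a ring. The equations $T=1+zT^2$ and $T'=1+zT'^2$ have the solution
$z=2/9$, $T=3/2$, $T'=3$. For two unrelated specifications, such spurious solutions
must be excluded without any common decomposition to start from.

\smallskip
\textbf{The method: tails and perturbations.}
We split each class into finitely many small objects and a tail. Singularity analysis
shows that the error terms of a calculation with signs fit inside these tails.
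Spurious solutions are excluded by using a true relation to perturb a class. The
perturbed class satisfies the same quadratic system as the original one, so the
uniqueness rule identifies them.

\bigskip
\textbf{Plan of this article.}
Section~\ref{sec:semiring} sets up the calculus of recursive isomorphisms.
Section~\ref{sec:super} treats supercritical sequences, arbitrary classes, and paths
with catastrophes. Section~\ref{sec:tree} treats tree-like classes.
Section~\ref{sec:conclusion} says what remains open.

\section{The semiring of context-free classes}
\label{sec:semiring}

\begin{proposition}[Derivations are bijections]
\label{prop:sound}
A derivation of $A\cong B$ defines a size-preserving bijection between $A$ and $B$,
computable in polynomial time in both directions.
\end{proposition}

\begin{proof}
We argue by induction on the derivation. A semiring law or an unfolding rearranges a
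bounded number of subtrees. Inverses, compositions, sums and products preserve the claim.

For the uniqueness rule, let $f\colon p\to\Phi(p)$ and $g\colon q\to\Phi(q)$ be the
bijections already built. Define $h=g^{-1}\circ\Phi(h)\circ f$. As $\Phi$ is guarded,
the recursive calls are made on objects whose total size is smaller than that of the
input. Hence $h$ is well defined, and exchanging $f$ and $g$ gives its inverse.
An input of size $n$ causes $O(n+1)$ calls, each of polynomial cost.
\end{proof}

Derivations can be enumerated. So the last sentence of Theorem~\ref{theo:main} follows
from the existence statements.

Let $\Fc$ be the commutative semiring of all context-free classes modulo $\cong$.
\emph{From now on, an equality between classes is an equality in $\Fc$.}
We write $f\le g$ if $g=f+h$ for some $h\in\Fc$. Comparisons of series are always
called \emph{coefficientwise}. The \emph{valuation} of a class or series is the least
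exponent occurring in it.

For $p\in\N[z,Y]$, unfolding every type once gives a polynomial
\[
\widetilde p=p(z,P(z,Y))=p(0)+z\,\partial p,
\]
where $p(0)$ is the number of objects of size $0$ and $\partial p\in\N[z,Y]$.
(This is the stream derivative; see \citet{HKR16}.) In particular, a class with no
object of size $0$ belongs to $z\Fc$.

\begin{lemma}[Solving guarded systems]
\label{lem:solve}
Every guarded system $x=\Phi(x)$ has a unique solution $p$ in $\Fc$.
If $\Phi(q)\le q$, then $p\le q$. A class with no objects equals $0$.
\end{lemma}

\begin{proof}
After unfolding its constant terms once, the system can be added to the specification.
This gives existence, and uniqueness is a rule.

The second claim is the induction principle of \citet{Park69}. Write $q=\Phi(q)+e$ and
$\Phi(p+x)=\Phi(p)+\Delta(x)$, and let $h$ solve the guarded system $h=e+\Delta(h)$.
Then $p+h$ and $q$ both solve $x=\Phi(x)+e$, so they are equal.

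Finally, every monomial in the equation of an empty type contains an empty type. So $0$
solves the equations of the empty types, and uniqueness applies.
\end{proof}

For a square matrix $M$ over $z\Fc$, let $M^*$ be the solution of $S=I+MS$.
Thus $W^*=\Seq(W)$. By Lemma~\ref{lem:solve}, $x=c+Mx$ is equivalent to $x=M^*c$, and
$M\le M'$ implies $M^*\le M'^*$.

\begin{lemma}[Tails]
\label{lem:tails}
The map $\partial$ is well defined and additive on $\Fc$, and $\partial(zf)=f$.
Consequently $f=f_{\le n}+f_{>n}$, where $f_{\le n}\in\N[z]$ is the truncated series
and $f_{>n}=z^{n+1}\partial^{n+1}f$. Moreover:
\begin{enumerate}
\item A factor $z$, or a summand in $\N[z]$, can be cancelled from an equality or an
inequality.
\item If $w\in\N[z]$ is coefficientwise at most $f$, then $w\le f$.
\item If $hf\le g$, then $hf_{>n}\le g_{>n}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the pairs of polynomials with $p\cong q$ and $\partial p\cong\partial q$.
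They form a congruence, because $\partial$ is additive and
$\partial(pq)=p(0)\partial q+\widetilde q\,\partial p$.
They include $(Y_i,P_i)$, because $\partial P_i=\widetilde{\partial Y_i}$.
They are closed under the uniqueness rule. Indeed, if $\Phi=a+z\Psi$ and the pairs
$(p,\Phi(p))$ and $(q,\Phi(q))$ are among them, then $p\cong q$ and
\[
\partial p\cong\partial a+\Psi(p)\cong\partial a+\Psi(q)\cong\partial q .
\]
So $\partial$ is well defined. The formula $\partial(zf)=f$ is clear, and it allows us
to cancel $z$. To cancel a polynomial, compare the truncations and the tails beyond
its degree. For (2), take $n\ge\deg w$. For (3), take tails in $hf_{>n}\le g$, whose
left side has valuation larger than $n$.
\end{proof}

The next lemma will be the last step of both main proofs. It is a form of
cross-multiplication for the fractions $C/(1-W)$ and $C'/(1-W')$.

\begin{lemma}[Exchange of two sequence decompositions]
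\label{lem:exchange}
Let $x=C+Wx$ and $x'=C'+W'x'$, with $W,W'\in z\Fc$. Suppose that
\begin{equation}\label{eq:exchange}
C+WC'+G=C'+W'C+G\qquad\text{for some } G\le WW'x'.
\end{equation}
Then $x=x'$.
\end{lemma}

\begin{proof}
We may enlarge $G$ to $WW'x'$. The class $e=C+Wx'$ satisfies
\[
e=C+WC'+WW'x'=C'+W'C+WW'x'=C'+W'e .
\]
By uniqueness $e=x'$. Thus $x'=C+Wx'$, and uniqueness gives $x'=x$.
\end{proof}

\begin{remark}[Dyck paths with catastrophes]
Let $C=1+z^2C^2$ be the class of Dyck paths. When catastrophes are allowed, an arch may
end with a jump from any altitude $h\ge1$. So these arches form the class
$z^2C\,(zC)^*$. The arches of $1$-horizontal Dyck paths form the class
$z^2(z+z^2C)^*$. With $W=zC$, $C'=1$, $W'=z+z^2C$ and $G=0$,
Equation~\eqref{eq:exchange} reads $C+zC=1+zC+z^2C^2$, which is a single unfolding.
This gives a derivation of the identity in \citet[Theorem~3.1]{BW17}.
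\end{remark}

\section{Supercritical sequences}
\label{sec:super}

Fix $0<\rho<1$, and put $|f|=\sum_k|f_k|\rho^k$ for a series $f=\sum_kf_kz^k$.
For a specification, let $J(z)$ be the Jacobian matrix $(\partial P_i/\partial Y_j)$
evaluated at the series of the types. A polynomial $\delta\in\Z[z,Y]$ is \emph{null} if
it vanishes on these series.

For a semiring or semimodule $\mathcal R$, let $\mathcal R^\pm$ be its group of formal
differences. Thus $f-g=0$ in $\mathcal R^\pm$ means that $f+G=g+G$ for some
$G\in\mathcal R$. Our task is to control the size of this $G$.

\subsection{Null polynomials}

\begin{lemma}[Contexts]
\label{lem:contexts}
If all types are non-empty and have radius larger than $r$, then $J(r)$ has spectral
radius smaller than $1$.
\end{lemma}

\begin{proof}
The matrix $\sum_kJ^k$ counts contexts. Filling the hole with a fixed object gives an
object with a marked node. An object of size $n$ has $O(n+1)$ nodes, so the sum
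converges at $r$.
\end{proof}

\begin{lemma}[Null polynomials are small multiples of themselves]
\label{lem:null}
Suppose that all types converge at $\rho$, and that the matrix
$(I-J,\ \partial P/\partial z)$ has full row rank at $(\zeta,Y(\zeta))$ for all
$|\zeta|\le\rho$. Let $R=\Z[z,Y]/(Y-P)$. For every null $\delta$ there is
$U\in\Z[z,Y]$ with $\delta=U\delta$ in $R$, whose series satisfies $U(0)=0$ and
$|U|<1/2$.
\end{lemma}

\begin{proof}
We have $R/zR=\Z$, so a null element is $z$ times a null element. Hence
$\delta\in\bigcap_kz^kR$. By Krull's intersection theorem, $s_1\delta=0$ for some
$s_1\in1+zR$.

Let $|\zeta|\le\rho$. By the rank condition, $(\zeta,Y(\zeta))$ is a smooth point of
dimension one of the complex scheme $Y=P$. It is an accumulation point of zeros of
$\delta$, so $\delta$ is zero in its local ring. As $\mathbb C$ is flat over $\Z$, the
annihilator of $\delta$ in $R\otimes\mathbb C$ is generated by its annihilator in $R$.
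Thus some $s\in R$ has $s\delta=0$ and $s(\zeta)\ne0$.

By compactness, finitely many such elements $s_1,\dots,s_k$ have no common zero in the
closed disc. The maximal ideals of the Banach algebra $\{f:|f|<\infty\}$ are the points
of this disc. So $\sum_jg_js_j=1$ for some real series $g_j$ with $|g_j|<\infty$.

It remains to make the $g_j$ integer polynomials. Fix $N$. For each $j\ge2$, subtract
$s_1(g_j/s_1)_{\le N}$ from $g_j$, and add $s_j(g_j/s_1)_{\le N}$ to $g_1$.
The identity is preserved. Now $g_j=O(z^{N+1})$ for $j\ge2$, and
$g_1=1/s_1+O(z^{N+1})$, so all coefficients up to degree $N$ are integers.
Rounding the others changes each $g_j$ by at most $\rho^{N+1}/(1-\rho)$ in norm.
Take $N$ large, round, and truncate far enough to get $h_j\in\Z[z]$. Then
$U=1-\sum_jh_js_j$ works.
\end{proof}

\subsection{Classes of smaller growth}

A \emph{scalar} is an element of $\Fc$ with radius larger than $\rho$. The scalars form
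a semiring $\Sc$. After removing empty and unreachable types, all types in a
specification of a scalar are scalars.

\begin{lemma}[Signed scalars]
\label{lem:scalars}
Let $\theta\in\Sc^\pm$ have the series $\sum_k\theta_kz^k$.
\begin{enumerate}
\item There is a scalar $f$ such that, for every $n$, one can write
$\theta=\theta^+-\theta^-$ with $\theta^\pm\in\Sc$ and
$\theta^++\theta^-=\sum_{k\le n}|\theta_k|z^k+f_{>n}$.
\item If $\theta(0)=0$ and $|\theta|<1$, then $1-\theta$ is invertible in $\Sc^\pm$.
\item If the series of $\theta$ is zero, then $\theta=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), write $\theta=g-h$, take $f=g+h$, and simplify $g_{\le n}-h_{\le n}$.

For (2), choose $n$ so large that $|\theta^++\theta^-|<1$. Solve
$E=1+\theta^+E+\theta^-O$ and $O=\theta^+O+\theta^-E$.
Then $E$ and $O$ are scalars, and $(1-\theta)(E-O)=1$.

For (3), write $\theta$ as a null polynomial in a specification with non-empty scalar
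types. By Lemma~\ref{lem:contexts}, $I-J(\zeta)$ is invertible for $|\zeta|\le\rho$.
Lemma~\ref{lem:null} gives $(1-U)\theta=0$ in $\Sc^\pm$, and (2) applies to $U$.
\end{proof}

Call a non-zero $g\in\Fc$ \emph{roomy} if, for every $r\in(\rho,1)$, there is an $a$
such that $wg\le g$ for all $w\in z^a\N[z]$ with $w(r)\le1$.

\begin{lemma}[Absorption of scalars]
\label{lem:absorb}
Let $g$ be roomy, $f$ a scalar, and $k\ge0$. For all large $n$,
\[
f_{>n}\,g\le z^kg\qquad\text{and}\qquad f_{>n}\le z^kg .
\]
\end{lemma}

\begin{proof}
As $g\ge z^v$ for some $v$, the second inequality follows from the first one for
$k+v$. As $z^jg\le g$ for all large $j$, we are free to increase $k$.

We may assume that $f=L_1$ in a specification $L=P(z,L)$ with non-empty scalar types.
Choose $r\in(\rho,1)$ smaller than all their radii, and let $a$ be given by roominess.
Replace $P$ by its $j$-th iterate. The Jacobian becomes $J^j$, whose entries have
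valuation at least $j$ and tend to $0$ at $r$ as $j\to\infty$.

For $n\ge k$, write $L_i=y_i+z^kV_i$ with $y_i=(L_i)_{\le n}$. Expanding, taking tails
and cancelling $z^k$ gives a guarded system
\[
V_i=z^{-k}P_i(z,y)_{>n}+\sum_{\mu\ne0}z^{k(|\mu|-1)}P_{i\mu}(z,y)V^\mu ,
\]
where $\mu$ is a multi-index of degree $|\mu|$. Let $\Psi(v)=\sum_l\psi_l(z)v^l$ be the
sum of all the right sides, with every $V_i$ replaced by $v$. Put $w=\Psi(1)\in\N[z]$.
We make the linear terms small by choosing $j$ large, then the nonlinear terms by
choosing $k$ large, and then the constant term by choosing $n$ large. In this way $w$
has valuation at least $a$ and $w(r)\le1$. So $g=e+wg$ for some $e\in\Fc$.

Let $V$ solve $V=\Psi(V)$. Lemma~\ref{lem:solve} gives $V_i\le V$ for all $i$. Put
\[
\Delta=\sum_l\psi_l\,(1+V+\dots+V^{l-1}),\qquad H=V^*\Delta^* .
\]
For each $l$ we have $H=(1+\dots+V^{l-1})\Delta^*+V^lH$. Multiplying by $\psi_l$ and
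summing gives $wH=\Delta\Delta^*+VH$. Hence $1+wH=\Delta^*+VH=H$, that is, $H=w^*$.
(This is the Wiener--Hopf factorization underlying the kernel method; compare
\citet{BF02}.) Therefore $g=V^*\Delta^*e=\Delta^*e+Vg$, and
$f_{>n}\,g=z^kV_1g\le z^kVg\le z^kg$.
\end{proof}

\subsection{The bijection}

\begin{lemma}[Supercritical sequences are roomy]
\label{lem:roomy}
If $x=CW^*$ is a supercritical sequence with $W(\rho)=1$, then $x$ is roomy.
\end{lemma}

\begin{proof}
Write $W=u+W^\circ$, where $u=z^j$ is a single object. As $\rho<1$, we have
$W^\circ\neq0$. For $m\ge2$ put $V=W^\circ(1+u+\dots+u^{m-1})$. The sizes in $V$ have
gcd $1$. Iterating $x=C+W^\circ x+ux$ gives
\[
x=(1+\dots+u^{m-1})C+u^mx+Vx,\qquad\text{so that}\qquad x\ge u^mV^*x .
\]
Let $r\in(\rho,1)$, and choose $r'\in(\rho,r)$ smaller than the radius of $W$.
As $m\to\infty$, $V(r')$ tends to $W^\circ(r')/(1-r'^j)>1$. So for large $m$ we have
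$V(\sigma)=1$ with $\sigma<r'$. By the renewal theorem, $\sigma^k[z^k]V^*$ has a positive
limit. Hence $[z^k]u^mV^*\ge r^{-k}$ for all large $k$. By Lemma~\ref{lem:tails},
every $w\in\N[z]$ of large valuation with $w(r)\le1$ satisfies $w\le u^mV^*$.
\end{proof}

\begin{theorem}[Bijections for supercritical sequences]
\label{theo:super}
Two supercritical sequences with the same series are recursively isomorphic.
\end{theorem}

\begin{proof}
Let them be $x=CW^*$ and $x'=C'W'^*$, with common radius $\rho$. Then $C,W,C',W'$ are
scalars, and $C+WC'$ and $C'+W'C$ have the same series. By Lemma~\ref{lem:scalars},
$C+WC'+G=C'+W'C+G$ for some scalar $G$. By Lemma~\ref{lem:tails}, we may replace $G$
by any of its tails. Choose $k$ with $z^k\le WW'$. By Lemmas~\ref{lem:absorb}
and~\ref{lem:roomy}, we have $G_{>n}\le z^kx'\le WW'x'$ for large $n$.
Now Lemma~\ref{lem:exchange} applies.
\end{proof}

\begin{corollary}[Arbitrary context-free classes]
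Part (2) of Theorem~\ref{theo:main} holds.
\end{corollary}

\begin{proof}
We may assume that $A$ and $B$ are non-empty. They are scalars for $\rho=1/q$, so
Theorem~\ref{theo:super} gives the statement on products. For sums,
Lemma~\ref{lem:scalars} gives $A+G=B+G$ with a scalar $G$. Replace $G$ by a tail
satisfying $G_{>n}\le(qz)^*$.
\end{proof}

Now consider lattice paths with catastrophes for a finite set of jumps, with integer
weights read as numbers of colours. As in \citet{BW17}, let $E$, $M$ and $M_k$ be the
excursions, the meanders, and the meanders ending at altitude $k$, all without
catastrophes. Let $Q$ be the paths whose only catastrophe is their last step.
In the \emph{polar regime}, $Q(\rho_0)=1$ for some $\rho_0$ smaller than the radius
of $M$. This includes all models with non-negative drift.

\begin{corollary}[Lattice paths with catastrophes]
In the polar regime, the class of excursions with catastrophes is recursively
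isomorphic to every supercritical sequence with the same series. The same holds for
meanders with catastrophes, with free or with fixed final altitude.
\end{corollary}

\begin{proof}
The classes $E,M,M_k,Q$ are recognized by deterministic one-counter automata, so they
are context-free classes. By \citet[Theorem~2.1]{BW17}, the classes in question are
$EQ^*$, $MQ^*$ and $M_kQ^*$. The radii of $E$, $M_k$ and $Q$ are at least that of $M$.
A long run of upward jumps can be followed by a catastrophe, so $Q$ has objects of every
large size. This gives the gcd condition and $\rho_0<1$.
\end{proof}

\section{Tree-like classes}
\label{sec:tree}

In Section~\ref{sec:super}, the error term $G$ had smaller exponential growth than the
classes being compared. For tree-like classes it has the same growth, and we need a
finer argument.

\subsection{Preparation of the specification}

Let $Y_1,\dots,Y_m$ be the core types of a tree-like specification, and let $\rho$ be
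their common radius. The other types are called \emph{lower}. An \emph{unfolding} of
$Y_i$ is a polynomial obtained from $P_i$ by repeatedly replacing one occurrence of a
type by its equation.

\begin{lemma}[Unfoldings]
\label{lem:unfold}
Let $\pi_1,\dots,\pi_s$ be monomials in the types, and let $Y_i$ be a core type.
There are integers $b_j$ such that, for all $k_1,\dots,k_s\ge0$, some unfolding of
$Y_i$ contains $\sum_jz^{b_j+dk_j}\pi_j$.
\end{lemma}

\begin{proof}
Using the nonlinear equation and strong connectivity, $Y_1$ has an unfolding containing
a monomial $z^bY_1^2$. Iterating gives any power of $Y_1$, up to a power of $z$. As every
type can be reached from $Y_1$, we get any monomial in the same sense. The class $Y_1$
is infinite. Unfolding one factor of $z^bY_1^2$ until $s$ of its objects appear gives
$s$ separate summands of the form $z^eY_1$. In each of them we may insert a context from
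$Y_1$ to itself, whose size is any large multiple of $d$. Finally, $Y_1$ can be reached
from $Y_i$.
\end{proof}

Applying this to $Y_1Y_j$ shows that the sizes of $Y_j$ are all congruent modulo $d$.
Until Section~\ref{sec:coupling} we assume that $d=1$. Then, for each
$p\in\N[z,Y]$ and all large $a$, every core type has an unfolding containing $z^ap$.
By uniqueness, replacing an equation by an unfolding does not change the types as
elements of $\Fc$. So we may assume that, for some $b\ge1$, every core equation contains
\begin{equation}\label{eq:prepared}
z^b\Big(2Y_1^2+zY_1+\sum_j(1+Y_1)Y_j\Big),
\end{equation}
where $j$ runs over all types.

\begin{lemma}[The dominant singularity]
\label{lem:DLW}
We have $\rho<1$, and the hypotheses of Lemma~\ref{lem:null} hold. The core block of
$J(\rho)$ is positive with spectral radius $1$, and the lower block has spectral radius
smaller than $1$. For core types,
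$[z^k]Y_i\sim\gamma_i\rho^{-k}k^{-3/2}$ with $\gamma_i>0$.
\end{lemma}

\begin{proof}
By~\eqref{eq:prepared}, $Y_1(r)\ge r^bY_1(r)Y_j(r)$ for $r<\rho$. So all types
converge at $\rho$, and $\rho<1$ because $Y_1$ is infinite.
Lemma~\ref{lem:contexts} gives the claim on the lower block, and shows that the core
block has spectral radius at most~$1$. If it were smaller, the implicit function theorem
would make $Y$ analytic at $\rho$, against Pringsheim's theorem.

The entry $J_{11}$ contains $z^b+z^{b+1}$. Hence $|J_{11}(\zeta)|<J_{11}(\rho)$ for
$|\zeta|\le\rho$, $\zeta\ne\rho$, and $I-J(\zeta)$ is invertible there. At $\rho$, the
left kernel of $I-J$ is spanned by a non-negative vector $v$ which is positive on the
core. As $v\cdot\partial P/\partial z>0$, the rank condition holds at $\rho$ too.

View the lower types as coefficients. The core equations form a positive, strongly
connected, nonlinear system, analytic at $(\rho,Y(\rho))$. By the
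Drmota--Lalley--Woods theorem, each component of the solution of such a system has a
square-root singularity at $\rho$; see \citet[Theorem~2.33]{Drmota09}. There is no other
singularity on $|z|=\rho$, and singularity analysis gives the asymptotics.
\end{proof}

This suggests the norm $\|f\|=\sup_k|f_k|\rho^k(k+1)^{3/2}$, which is finite for all
types. If $k=k_1+\dots+k_j$, then $k+1\le j(k_i+1)$ for some $i$. Therefore
\begin{equation}\label{eq:norm}
\|f_1\cdots f_j\|\le j^{3/2}\sum_i\|f_i\|\prod_{l\ne i}|f_l|,
\qquad\text{and also}\qquad |f|\le3\|f\| .
\end{equation}

Let $\Mc$ be the set of $f\in\Fc$ such that $z^af\le Y_1$ for some $a$, and hence for
all large $a$. By Lemma~\ref{lem:unfold}, it is a semiring containing $z$ and all the
types. It is closed under taking summands. Since $z^bY_1^2\le Y_1$,
Lemmas~\ref{lem:tails} and~\ref{lem:DLW} show that $Y_1$ is roomy. So $\Mc$ contains
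all scalars, by Lemma~\ref{lem:absorb}.

For a cut-off $n$, which we omit from the notation, put
\[
y_j=(Y_j)_{\le n},\qquad X_j=(Y_j)_{>n}.
\]
By Lemma~\ref{lem:tails}(3), $X_1$ is roomy. For the same reason, given $f\in\Mc$, a
type $Y_j$ and a core type $Y_i$,
\begin{equation}\label{eq:uniform}
z^afX_j\le X_i\qquad\text{for all large $a$, uniformly in $n$.}
\end{equation}

\subsection{Absorption of critical tails}

In~\eqref{eq:uniform} the power of $z$ is on the left side. The next lemma puts it on
the right side, for polynomials whose coefficients are comparable to those of a tail.

\begin{lemma}[Absorption of critical tails]
\label{lem:critical}
Fix $K$ and $a$. For all large $n$, every $w\in z^{n+1}\N[z]$ with $\|w\|\le K$
satisfies $wX_1\le z^aX_1$.
\end{lemma}

\begin{proof}
Let $n\ge n_0$. Let $J_0$ be the core block of the Jacobian, with each core type replaced
by its truncation at $n_0$. Substitute $Y_i=y_i+X_i$ in the core equations and take tails.
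The monomial $z^bY_1^2$ contributes $z^b(2y_1+X_1)X_1$. So the vector $X$ of core tails
satisfies
\[
X\ge\big(J_0+z^b(Y_1)_{>n_0}E_{11}\big)X,
\]
where $E_{11}$ is a matrix unit. Iterate this $j$ times, and keep the terms with exactly
one factor $E_{11}$. We get
\[
X_1\ge g\,(Y_1)_{>n_0}X_1,\qquad\text{where}\qquad
g=z^b\sum_{i<j}(J_0^i)_{11}(J_0^{j-1-i})_{11}.
\]
The powers of the core block of $J(\rho)$ converge to a positive matrix. So we can fix
$j$, and then $n_0$, such that $\gamma_1g(\rho)>K\rho^{-a}$. By Fatou's lemma,
\[
\liminf_{k\to\infty}\ \rho^kk^{3/2}\,[z^k]\,g\,(Y_1)_{>n_0}\ \ge\ \gamma_1g(\rho).
\]
Hence, for large $n$, the polynomial $z^{-a}w$ is coefficientwise at most
$g\,(Y_1)_{>n_0}$. Lemma~\ref{lem:tails} gives $(z^{-a}w)X_1\le X_1$.
\end{proof}

\subsection{Elimination of spurious solutions}

The following lemma is the central use of the uniqueness rule. It turns a solution of a
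linearized system into a second solution of a quadratic system.

\begin{lemma}[Perturbation]
\label{lem:perturb}
Let $X_i,C_i,N_{ik}\in\Mc$ for $1\le i,k\le m$, with $N_{ik}(0)=0$ and
\[
X_i=C_i+z^bX_1^2+\sum_kN_{ik}X_k .
\]
Suppose that $z^aY_1\le C_i$ and $z^aY_1\le N_{i1}$ for some $a$ and all $i$.
If $e_1,\dots,e_m\in\Mc^\pm$ satisfy $e_i=2z^bX_1e_1+\sum_kN_{ik}e_k$, then $e=0$.
\end{lemma}

\begin{proof}
Write $e_i=p_i-q_i$ with $p_i,q_i\in\Mc$. For some $G_0\in\Mc$ and all $i$,
\begin{equation}\label{eq:lin}
p_i+2z^bX_1q_1+\sum_kN_{ik}q_k+G_0=q_i+2z^bX_1p_1+\sum_kN_{ik}p_k+G_0 .
\end{equation}
Let $t$ be a high power of $z$, and put $G=G_0+tz^bp_1q_1$. By hypothesis we can write
\[
N_{i1}=N_i^\circ+tz^bp_1,\qquad C_i=C_i^\circ+t\,(q_i+z^bq_1X_1+G).
\]
Put $\widehat N_{i1}=N_i^\circ+tz^bq_1$ and $\widehat N_{ik}=N_{ik}$ for $k\ne1$. Define
\[
\Psi_i(x)=C_i^\circ+tz^bp_1X_1+z^bx_1^2+\sum_k\widehat N_{ik}x_k .
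\]
Rearranging terms shows that $X$ solves the guarded system
\begin{equation}\label{eq:newsystem}
x_i=t(q_i+G)+\Psi_i(x).
\end{equation}
Let $X_i^\circ=tG+\Psi_i(X)$, so that $X=X^\circ+tq$. We show that $X^\circ+tp$ also
solves~\eqref{eq:newsystem}.

For any vector $v$ we have $\Psi_i(X^\circ+tv)=\Psi_i(X^\circ)+t\beta_i(v)$, where
\[
\beta_i(v)=z^b(2X_1^\circ+tv_1)v_1+\sum_k\widehat N_{ik}v_k .
\]
Substituting $X_1=X_1^\circ+tq_1$ and $N_{i1}=N_i^\circ+tz^bp_1$ in~\eqref{eq:lin}
gives exactly
\[
p_i+\beta_i(q)+G=q_i+\beta_i(p)+G .
\]
Therefore
\begin{align*}
X_i^\circ+tp_i&=\Psi_i(X^\circ)+t\big(p_i+\beta_i(q)+G\big)\\
&=\Psi_i(X^\circ)+t\big(q_i+\beta_i(p)+G\big)=t(q_i+G)+\Psi_i(X^\circ+tp).
\end{align*}
By uniqueness, $X^\circ+tp=X^\circ+tq$. If $t=z^s$, applying $\partial^s$ gives
$\partial^sX^\circ+p=\partial^sX^\circ+q$. As $z^s\partial^sX_i^\circ\le X_i$, the
class $\partial^sX_i^\circ$ belongs to $\Mc$. So $e=0$.
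\end{proof}

\begin{proposition}[Null polynomials vanish]
\label{prop:vanish}
Every null polynomial is zero in $\Mc^\pm$.
\end{proposition}

\begin{proof}
In this proof, indices run over the core, and lower types are treated as scalars.
Let $\delta$ be null. Lemma~\ref{lem:null} gives $V$ with $\delta=V\delta$ in $\Mc^\pm$,
$V(0)=0$ and $|V|<1/2$. Put $U=V^\ell$. The integers $\ell$ and $n$ will be chosen below.

\smallskip
\emph{Step 1: a linear system for $e_i=\delta X_i$.}
Substitute $Y_i=y_i+X_i$ in the core equations and take tails. By~\eqref{eq:prepared},
\begin{equation}\label{eq:tailsystem}
X_i=c_i+2z^bX_1^2+\sum_kM_{ik}X_k,\qquad M_{ik}\ge z^bX_1 .
\end{equation}
Here $M_{ik}\in\Mc$ has no constant term, and $c_i$ is a scalar of valuation larger
than $n$ with $\|c_i\|\le\|Y_i\|$.

Similarly, write $V=V_0+\sum_{\mu\ne0}V_\mu X^\mu$ and
$U=U_0+\sum_{\mu\neq0}U_\mu X^\mu$, with coefficients in $\Sc^\pm$. For large $n$ we have
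$|V_0|\le1/2$. The norms $\|V_0\|$ and $\|V_\mu\|$ are bounded in $n$.
By~\eqref{eq:norm},
\begin{equation}\label{eq:powers}
\|V_0^j\|=O(j^{5/2}2^{-j}),\qquad\text{uniformly for large } n .
\end{equation}
By Lemma~\ref{lem:scalars}, $1-U_0=1-V_0^\ell$ is invertible. By~\eqref{eq:powers},
its inverse has norm bounded in $\ell$ and $n$. From $\delta=U\delta$ we get
\begin{equation}\label{eq:delta}
\delta=(1-U_0)^{-1}\sum_{\mu\ne0}U_\mu X^\mu\delta .
\end{equation}
Put $\theta_{i\mu}=c_i(1-U_0)^{-1}U_\mu$. For each $\mu\ne0$, choose a factorization
$X^\mu=X^{\nu(\mu)}X_{k(\mu)}$, and put
$\Theta_{ik}=\sum_{\mu:\,k(\mu)=k}\theta_{i\mu}X^{\nu(\mu)}$.
Then $c_i\delta=\sum_k\Theta_{ik}e_k$. Multiplying~\eqref{eq:tailsystem} by $\delta$
gives
\begin{equation}\label{eq:e}
e_i=2z^bX_1e_1+\sum_k(M_{ik}+\Theta_{ik})e_k\qquad\text{in }\Mc^\pm .
\end{equation}

\smallskip
\emph{Step 2: for any $a$, we can choose $\ell$ and $n$ so that
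$\Theta_{ik}=\Theta_{ik}^+-\Theta_{ik}^-$ with $\Theta_{ik}^\pm\le z^aX_1$.}
By~\eqref{eq:uniform}, fix $a'$ with $3z^{a'}X_1\le z^aX_1$ for all $n$.

Each $\Theta_{ik}$ has one term with $|\mu|=1$. For it,
$U_\mu=\ell V_0^{\ell-1}V_\mu$. So $\theta_{i\mu}$ has valuation at least $n+\ell$.
By~\eqref{eq:powers}, its norm tends to $0$ as $\ell\to\infty$, uniformly for large $n$.
We can thus fix $\ell$ so that, for all large $n$, the absolute values of its
coefficients are at most the coefficients of $z^{a'}X_1$. Use
Lemma~\ref{lem:scalars}(1), with a tail far enough to be absorbed by
Lemma~\ref{lem:absorb}. This gives $\theta_{i\mu}^\pm\le2z^{a'}X_1$.

Now let $|\mu|\ge2$. Then $\theta_{i\mu}$ has valuation larger than $n$, and its norm is
bounded in $n$. For any $a''$ and all large $n$, Lemmas~\ref{lem:scalars}(1),
\ref{lem:absorb} and~\ref{lem:critical} give a representation with
$\theta_{i\mu}^\pm X_1\le2z^{a''}X_1$. As $\nu(\mu)\neq0$, we have
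$z^{a_0}X^{\nu(\mu)}\le X_1$ for some $a_0$ independent of $n$. Cancelling $z^{a_0}$, we get
\[
\theta_{i\mu}^\pm X^{\nu(\mu)}\le2z^{a''-a_0}X_1 .
\]
The number of these terms does not depend on $n$. For large $a''$, their sum is at most
$z^{a'}X_1$. This proves Step~2.

\smallskip
\emph{Step 3: moving the error into one of the two squares.}
By~\eqref{eq:uniform}, choose $a$ such that, for all $n$,
\[
2z^aX_1\le z^bX_1\qquad\text{and}\qquad z^a\Big(X_1+\sum_kX_k\Big)\le z^bX_1 .
\]
Fix $\ell$ and $n$ as in Step~2. Then we can write
\[
M_{ik}=M_{ik}'+\Theta_{ik}^-,\qquad z^bX_1^2=r_i+\sum_k\Theta_{ik}^+X_k,
\]
with $M_{ik}'\ge z^aX_1$ and $r_i\ge z^aX_1^2$. Put
\[
N_{ik}=M_{ik}'+\Theta_{ik}^+,\qquad C_i=c_i+r_i+\sum_k\Theta_{ik}^-X_k .
\]
Equation~\eqref{eq:tailsystem} becomes $X_i=C_i+z^bX_1^2+\sum_kN_{ik}X_k$ in $\Fc$.
In $\Mc^\pm$ we have $N=M+\Theta$, so~\eqref{eq:e} is the linearization of this system.
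Taking tails in $z^sY_1\le Y_1$, for a large $s>n$, gives $z^sY_1\le X_1$. Thus all the
hypotheses of Lemma~\ref{lem:perturb} hold, and $\delta X_i=0$ for all $i$.
By~\eqref{eq:delta}, $\delta=0$.
\end{proof}

\subsection{Cancellation of the error term}

If two core types $Y_1$ and $Y_2$ have the same series, we now know that $Y_1+G=Y_2+G$
for some $G\in\Mc$. It remains to remove $G$.

\begin{proposition}[Two types in the same core]
\label{prop:core}
In a tree-like specification of period $1$, two core types with the same series are
recursively isomorphic.
\end{proposition}

\begin{proof}
Let the types be $Y_1$ and $Y_2$. Their truncations agree, so it is enough to prove
$X_1=X_2$ for one value of $n$. We let $n\to\infty$, and identify sequences in $\Fc$
which agree for large $n$.

\smallskip
\emph{Step 1: tame and small sequences.}
Call a sequence $f$ \emph{tame} if there is an $a$ such that, for all large $n$,
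\begin{equation}\label{eq:tame}
z^afX_1\le X_1,\qquad\text{and}\qquad z^af_{>n'}\le X_1\ \text{ for some } n'=n'(n).
\end{equation}
Sequences satisfying the first condition form a semiring, by~\eqref{eq:uniform}.
Since $(fg)_{>2n'}\le fg_{>n'}+gf_{>n'}$, the tame sequences also form a semiring
$\Tc$. It contains every sequence bounded above by a fixed element of $\Mc$. So, by
Proposition~\ref{prop:vanish}, each fixed null polynomial is zero in $\Tc^\pm$.

Call a sequence of polynomials $w\in z^{n+1}\Z[z]$ \emph{small} if $\|w\|$ is bounded.
Let $\Dc$ be the $\Tc$-semimodule of finite sums $\sum wf$, where each $w$ is small
with non-negative coefficients and each $f$ is tame. By Lemma~\ref{lem:critical} and the
second condition in~\eqref{eq:tame}, we have $wf_{>n'}\le z^kX_1$ for any fixed $k$ and
all large $n$. Hence, given $G\in\Dc$ and $k$, for all large $n$,
\begin{equation}\label{eq:D}
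G=(\text{a polynomial in }z)+G'\qquad\text{with}\qquad G'\le z^kX_1 .
\end{equation}

\smallskip
\emph{Step 2: first-return decompositions.}
This time substitute $Y_j=y_j+X_j$ for all types, including the lower ones.
Taking tails and telescoping each monomial gives
\[
X=c+MX .
\]
Here $c_l=P_l(z,y)_{>n}$ is small. The entries of $M$ are fixed polynomials in $z,y,X$
with non-negative coefficients, and $M_{ik}\le\partial P_i/\partial Y_k$. So they are
tame. By~\eqref{eq:prepared}, $M_{ik}\ge z^b$ for $i,k$ in the core.

Let $\widehat M$ be $M$ without row and column $1$, and let $S=\widehat M^*$.
Eliminating the other unknowns gives
\[
X_1=C+WX_1,\qquad C=\sum_lB_lc_l,\qquad W=\sum_lB_lM_{l1},
\]
where $B_1=1$ and $B_l=\sum_{k\ne1}M_{1k}S_{kl}$ for $l\ne1$.

We claim that the entries of $S$ are tame. For $k,l$ in the core,
$z^bS_{kl}X_1\le S_{kl}M_{l1}X_1\le X_k$, which gives the first condition
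in~\eqref{eq:tame}. The lower block of $S$ is at most the star of the lower block of the
Jacobian, which is a fixed matrix of scalars. The matrix $S$ is block triangular, and its
off-diagonal block is the product of its two diagonal blocks with a block of $M$ between
them. So all entries satisfy the first condition.

For the second condition, write $\widehat M=M_0+M_1$, where $M_0$ is the value at $X=0$.
Then
\[
S=M_0^*+M_0^*M_1S .
\]
Deleting a core index from $J(\rho)$ leaves a matrix of spectral radius smaller than $1$.
So the entries of $M_0^*$ are scalars, and Lemma~\ref{lem:absorb} absorbs their far tails.
Every term of $M_1$ has a factor $X_j$, and $M_0^*\le S$. So the entries of
$z^aM_0^*M_1S$ are at most $X_1$ for some fixed $a$. This proves the claim.

In the same way, deleting index $2$ gives $X_2=C'+W'X_2$, with tame $S'$, $B'$ and $W'$.
Both $C$ and $C'$ belong to $\Dc$.

\smallskip
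\emph{Step 3: the cross-multiplied identity holds in $\Dc^\pm$.}
Work over the commutative ring $\Tc^\pm$, where $S$ is the inverse of $I-\widehat M$.
Let $D=\det(I-M)$, and let $H$ be the adjugate matrix of $I-M$. The Schur complement
formulas give
\[
1-W=D\det S,\qquad B_l=H_{1l}\det S,\qquad 1-W'=D\det S',\qquad B_l'=H_{2l}\det S' .
\]
Hence, in the module $\Dc^\pm$,
\begin{equation}\label{eq:cross}
(1-W')C-(1-W)C'=D\det S\det S'\cdot\omega,\qquad \omega=\sum_l(H_{1l}-H_{2l})c_l .
\end{equation}
Substituting $X=Y-y$ makes $\omega$ a polynomial in $Y$ of degree bounded by some fixed
$\kappa$. By~\eqref{eq:norm}, its coefficients are small. It is null, because its series
is that of $D\,(X_1-X_2)$.

The polynomials of degree at most $\kappa$ in $Y$ form a free $\Z[z]$-module $\Lambda_0$
of finite rank. Let $\Lambda$ be the submodule of null polynomials. The quotient
$\Lambda_0/\Lambda$ is finitely generated and torsion-free, so it embeds in a free module.
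As $\Z[z]$ has global dimension $2$, it follows that $\Lambda$ is projective. So there
are finitely many $\delta_j\in\Lambda$ and linear forms
$\varphi_j\colon\Lambda\to\Z[z]$ with $\lambda=\sum_j\varphi_j(\lambda)\delta_j$ for all
$\lambda\in\Lambda$. These do not depend on $n$.

Over $\Q[z]$ the quotient is free, so each $\varphi_j$ extends to a $\Q[z]$-linear form on
$\Lambda_0\otimes\Q$. Thus $\varphi_j(\omega)\in\Z[z]$ is a fixed $\Q[z]$-combination of
the coefficients of $\omega$, and it is small. The polynomial identity
$\omega=\sum_j\varphi_j(\omega)\delta_j$ therefore holds in $\Dc^\pm$.
Each $\delta_j$ is zero in $\Tc^\pm$, so $\omega=0$ in $\Dc^\pm$.

\smallskip
\emph{Step 4: exchange.}
By~\eqref{eq:cross}, we have $C+WC'+G=C'+W'C+G$ for some $G\in\Dc$. Also
$WW'X_2\ge z^{2b}X_2\ge z^kX_1$ for a fixed $k$. Take $n$ large, apply~\eqref{eq:D}, and
cancel the polynomial by Lemma~\ref{lem:tails}. Then Lemma~\ref{lem:exchange} gives
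$X_1=X_2$.
\end{proof}

\subsection{The bijection}
\label{sec:coupling}

\begin{theorem}[Bijections for tree-like classes]
\label{theo:tree}
Two tree-like classes with the same series are recursively isomorphic.
\end{theorem}

\begin{proof}
Let the classes be $A=p(z,Y)$ and $B=p'(z,Y')$. Assume first that both periods are $1$.
We join the two specifications into one.

Add the type $Y_0=\widetilde p$, which equals $A$ in $\Fc$. By Lemma~\ref{lem:unfold},
$Y_1$ has an unfolding $z^ap+r$, where $a\ge1$ and $r$ contains
$z^a(Y_1^2+zY_1+\sum_{j\ge1}Y_j)$. Replace the equation of $Y_1$ by $Y_1=z^aY_0+r$.
This does not change the solution in $\Fc$. Do the same for $B$, with the same $a$.

Now take the union of the two specifications, and exchange the two marked terms:
\[
Y_1=z^aY_0'+r,\qquad Y_1'=z^aY_0+r' .
\]
As $A$ and $B$ have the same series, the series of all types are unchanged. The two
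cores, together with $Y_0$ and $Y_0'$, now form one strongly connected component.
Both cores had the radius of $A$, so the joint specification is tree-like, with
period~$1$. By Proposition~\ref{prop:core}, its types satisfy $Y_0=Y_0'$ in $\Fc$.
Hence they also satisfy the two specifications before the exchange. By uniqueness,
$A=Y_0=Y_0'=B$.

In general, the sizes of $A$ lie in one residue class modulo $d$, and they include all
its large elements. So the two periods agree. Let $r_j\in\{0,\dots,d-1\}$ be the residue
of the sizes of $Y_j$. By Lemma~\ref{lem:unfold}, we may assume that each core equation
contains monomials $z^eY_1$, $z^{e+d}Y_1$, $z^{e'}Y_1^2$, and $z^{e_j}Y_j$ for every $j$,
with exponents at least $d$. After further unfolding, in all equations, every monomial
containing a type is divisible by $z^d$.

The substitution $Y_j=z^{r_j}\widehat Y_j(z^d)$ then gives a tree-like specification of
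period $1$ for $\widehat Y$. By uniqueness, $A=z^{r_0}\widehat A(z^d)$ for some
$0\le r_0<d$ and a tree-like class $\widehat A$. Likewise $B=z^{r_0}\widehat B(z^d)$.
The first part gives a derivation of $\widehat A\cong\widehat B$. Replacing $z$ by $z^d$
in this derivation proves $A\cong B$.
\end{proof}

This completes the proof of Theorem~\ref{theo:main}.

\section{Conclusion}
\label{sec:conclusion}

For tree-like classes and supercritical sequences, the passage from a specification to
its generating function loses nothing up to recursive isomorphism. Every coincidence
between their counting sequences has a finite proof made of decompositions. Such a proof
is valid in every commutative semiring with an element $z$ in which guarded systems have
unique solutions. Analysis is needed to show that the proof exists, but plays no part in
checking it or in running the bijection.

We have not proved that $A\cong B$ for all equinumerous context-free classes.
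Our argument requires every component below the dominant one to have strictly smaller
exponential growth. This fails, for instance, in the two non-polar regimes of lattice
paths with catastrophes. There we only have part~(2) of Theorem~\ref{theo:main}.
We conjecture that the map $\Fc\to\N[[z]]$ is injective.

The derivations given by our proof may be very long, and we obtain only a polynomial bound
on the running time of the bijections. It would be good to know whether linear time is
always possible. Another open question is whether an equidistributed additive parameter,
such as the number of catastrophes, can always be preserved.

\end{document}
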